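\documentclass[aps,twocolumn,prl,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\begin{document}
\title{Optomechanical Slow Light beyond the Lifetime Limit with a Chain of Phase Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group delay of a wave diverges at a phase singularity of the transmission. One singularity, however, shifts a real pulse by only about its own width. A conventional delay line can shift it by many widths, but transmits only the fraction $e^{-\gamma\tau}$ set by the delay $\tau$ and the decay rate $\gamma$ of its modes. We show theoretically that a chain of singularities overcomes both restrictions, and we find its exact limit. Among all passive linear devices whose modes decay at least at the rate $\gamma$, the best efficiency for delaying every waveform in a band of half-width $B$ is $e^{-\Gamma\tau+o(\tau)}$, with $\Gamma$ given by elliptic integrals. The rate $\Gamma$ is smaller than $\gamma$ at every bandwidth, and it vanishes as $2B\ln(2\gamma/B)$ for a narrow band. One over-coupled cavity with an explicitly specified set of mechanical modes attains this limit with vanishing distortion. Every optimal device must place its zeros along the signal band with the same density.
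\end{abstract}
\maketitle

Interference between excitation pathways can make an absorber transparent and strongly dispersive~\cite{eit}. In cavity optomechanics it gives rise to induced transparency and slow light~\cite{weis,safavi,zhou}. Interference can also cancel the outgoing wave, an effect known as coherent perfect absorption (CPA) or anti-lasing~\cite{chong}. The phase is singular at such a zero, and the group delay diverges~\cite{asano,chen}. Liu \textit{et al.} observed this singularity in a membrane electromechanical device and suggested it as a route to very long signal storage~\cite{liu}. Group delays of about an hour have since been reached with a membrane that couples 21 modes to one cavity~\cite{sic}, and a modulated pump has made the singularity compatible with ground-state cooling~\cite{floquet}. Two zeros have also been merged into an exceptional point~\cite{cpaep}.

A divergent phase slope at one frequency does not yet delay a signal. Near a single zero the shift of a pulse saturates at about its duration~\cite{asano}. Longer shifts are obtained from coupled resonators or slow-light media~\cite{poon,tucker,yariv}. A uniform energy decay rate $\gamma$ then turns the ideal response $e^{i\omega\tau}$ into $e^{i\omega\tau-\gamma\tau/2}$. We call the resulting efficiency $e^{-\gamma\tau}$ the lifetime limit. Aharonov \textit{et al.} showed that short time shifts can be superposed into a long one with a small amplitude~\cite{aharonov}, which suggests that this limit can be passed. Related optimization problems have been treated for pulse advance~\cite{macke} and for broadband absorption in multiresonator memories~\cite{churilov}. To our knowledge, the least loss of a faithful delay made from decaying modes has not been determined. Here we obtain its exact exponential rate and construct an optomechanical device that attains it.

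\textit{The device.}---We consider a cavity mode $a$ with total loss $\kappa$ and external coupling $\eta\kappa$, together with $N$ mechanical modes $b_j$ of damping rate $\gamma$. Each mechanical mode has its own red-detuned pump. The pump power sets the coupling $G_j$, and the pump frequency sets the two-photon detuning $\delta_j$. In the rotating-wave approximation,
\begin{equation}
H/\hbar=\sum_{j=1}^N\left[\delta_jb_j^\dagger b_j+G_j(a^\dagger b_j+b_j^\dagger a)\right].
\end{equation}
We denote time by $u$. A probe $e^{-i\omega u}$, detuned by $\omega$ from the cavity, has the transmission coefficient
\begin{equation}
t(\omega)=1-\frac{\eta\kappa}{\dfrac{\kappa}{2}-i\omega+\displaystyle\sum_j\frac{G_j^2}{\gamma/2-i(\omega-\delta_j)}}.
\label{t}
\end{equation}
The device of Ref.~\cite{liu} is the case $N=1$, $\delta_1=0$. We assume over-coupling, $1/2<\eta<1$, and an internal cavity loss $(1-\eta)\kappa\ge\gamma$.

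The zeros of Eq.~(\ref{t}) can be placed by design. For a complex frequency $z$, put $s=\gamma/2-iz$ and $Y_0=(\eta-1/2)\kappa+\gamma/2$. Choose $s_1,\dots,s_N$ with positive real parts, closed under complex conjugation, and such that $s_0=Y_0-\sum_{j\ge1}s_j>0$. Define
\begin{equation}
S_N=\prod_{j=1}^N\frac{s-s_j}{s+\bar s_j},\qquad S=S_N\,\frac{s-s_0}{s+s_0}.
\label{S}
\end{equation}
We have $|S|<1$ for $\Real s>0$, $S(-s)=1/S(s)$, and $S=1-2Y_0/s+\cdots$ at infinity. Thus $Y=Y_0(1+S)/(1-S)$ is an odd rational function of degree $N+1$, with positive real part for $\Real s>0$ and with $Y/s\to1$. By Foster's theorem~\cite{foster}, its finite poles are simple and imaginary and have positive residues:
\begin{equation}
Y=s+\sum_{j=1}^N\frac{G_j^2}{s+i\delta_j}.
\label{Y}
\end{equation}
This fixes the pumps. The $\delta_j$ solve $S(-i\delta_j)=1$, and $G_j^2=2Y_0/|S'(-i\delta_j)|$. With these values Eq.~(\ref{t}) reads $t=(Y-Y_0)/(Y-Y_0+\eta\kappa)$, or
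\begin{equation}
t=\frac{\rho S}{1-(1-\rho)S},\qquad \rho=\frac{2Y_0}{\eta\kappa},
\label{tS}
\end{equation}
where $(2\eta-1)/\eta<\rho\le1$. For $N=1$ and $s_1=\gamma/2$ we recover the critical coupling $G_c^2=(\eta-1/2)\kappa\gamma/2$ of Ref.~\cite{liu}.

We compare this device with all passive linear networks,
\begin{equation}
\begin{split}
\dot{\mathbf a}&=-\left[i\mathsf H+\tfrac12(\Xi+V^\dagger V)\right]\mathbf a+V^\dagger\mathbf a_{\rm in},\\
\mathbf a_{\rm out}&=\mathbf a_{\rm in}-V\mathbf a .
\end{split}
\end{equation}
The numbers of modes and ports and the port coupling $V$ are arbitrary. The Hermitian matrix $\mathsf H$ may be nonreciprocal, and it may be periodic in time as in Ref.~\cite{floquet}. We require only that the internal damping matrix satisfies $\Xi\ge\gamma$. The energy balance is
\begin{equation}
\frac{d}{du}\|\mathbf a\|^2=\|\mathbf a_{\rm in}\|^2-\|\mathbf a_{\rm out}\|^2-\mathbf a^\dagger\Xi\mathbf a .
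\label{energy}
\end{equation}
Free motion therefore decays at least as $e^{-\gamma u/2}$. For $\Imag z>-\gamma/2$, the response to a unit drive $e^{-izu}$ is then $e^{-izu}$ times a periodic function that is analytic in $z$. Removing the exponential replaces $\Xi$ in Eq.~(\ref{energy}) by $\Xi+2\Imag z\ge0$, so the remaining output has mean power at most one. The transmission between any two ports at the drive frequency thus obeys
\begin{equation}
t\ \text{analytic and}\ |t|\le1\ \text{in}\ \Pi=\{\Imag z>-\gamma/2\}.
\label{schur}
\end{equation}
We call any device with this property admissible.

\textit{The least loss per unit delay.}---Let $I=[-B,B]$ be the signal band and let $0<\epsilon<1$. A device delays the band by $\tau$, with efficiency $T=|A|^2$ and distortion $\epsilon$, if for a constant $A\ne0$
\begin{equation}
|t(\omega)-Ae^{i\omega\tau}|\le\epsilon|A|\qquad(\omega\in I).
\label{def}
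\end{equation}
Every waveform with spectrum in $I$ then emerges as a delayed copy, with relative root-mean-square error at most $\epsilon$. For $N=1$, Eq.~(\ref{t}) has two zeros and two poles, and each turns the phase by less than $\pi$. Hence $2B\tau<5\pi$, however closely $G_1$ approaches $G_c$.

Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and let $K'$ and $E'$ be those of modulus $k'=\sqrt{1-k^2}$. Let $Z(w)=\int_0^w(\mathrm{dn}^2w'-E/K)\,dw'$ be the Jacobi zeta function~\cite{ww}. We fix $k$ by
\begin{equation}
B=\frac{\gamma K}{\pi}\max_{w\in\mathbb R}Z(w)
\label{k}
\end{equation}
and define
\begin{equation}
\Gamma=\frac{2\gamma}{\pi}K'\left(E-k'^2K\right),\qquad \nu=\frac{\Gamma K}{2\pi K'}.
\label{Gamma}
\end{equation}
Our results hold as $\tau\to\infty$ at fixed $\gamma$, $B$, $\epsilon$ and $\eta$. In error terms, logarithms and fractional powers we use units with $\gamma=1$. The letters $C$ and $c$ denote positive constants that depend only on the fixed parameters.

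(i) Every admissible device satisfying Eq.~(\ref{def}) has
\begin{equation}
-\ln T\ge\Gamma\tau-C\tau^{1/3}.
\label{bound}
\end{equation}

(ii) With $N=\nu\tau+O(\tau^{1/3}\ln\tau)$ mechanical modes and any linewidth $\kappa\ge2N\gamma/(2\eta-1)$, the device of Eq.~(\ref{t}) attains
\begin{equation}
-\ln T=\Gamma\tau+O(\tau^{1/3}\ln\tau)
\label{attain}
\end{equation}
with distortion $O(1/\tau)$.

(iii) Suppose that a sequence of admissible devices satisfies Eq.~(\ref{def}) with $-\ln T/\tau\to\Gamma$. Then every neighborhood of $I$ with compact closure in $\Pi$ contains $\nu\tau+o(\tau)$ zeros of $t$.

Thus $\Gamma$ is the least loss per unit delay, and it is reached while the delay--bandwidth product $2B\tau$ grows without bound. Legendre's relation $EK'+E'K-KK'=\pi/2$ gives
\begin{equation}
\gamma-\Gamma=\frac{2\gamma}{\pi}K\left(E'-k^2K'\right)>0,
\end{equation}
because $E'-k^2K'=k'^2\int_0^{\pi/2}\cos^2\phi\,(1-k'^2\sin^2\phi)^{-1/2}d\phi$. The lifetime limit is therefore exceeded by an exponentially large factor at every bandwidth. For a wide band ($k\to1$) the rate $\Gamma$ tends to $\gamma$. At $k^2=1/2$, where $B\approx0.087\gamma$, it equals $\gamma/2$ exactly, so the loss in decibels is halved. For $k\to0$ we use $Z\simeq(k^2/4)\sin2w$, $E-k'^2K\simeq\pi k^2/4$ and $K'\simeq\ln(4/k)$ to find
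\begin{equation}
\Gamma\simeq2B\ln\frac{2\gamma}{B},\qquad\nu\simeq B\qquad(B\ll\gamma).
\end{equation}
The mechanical damping then enters the loss only through a logarithm.

\textit{A charged strip in the frequency plane.}---We regard $I$ as a conducting strip at unit potential above the grounded line $\Imag z=-\gamma/2$, and we call the potential $W$. The same geometry governs the analytic continuation of noisy spectra~\cite{gh}. It is solved by the classical map for a parallel-plate capacitor~\cite{palmer},
\begin{equation}
z(\zeta)=\frac{\gamma K}{\pi}Z(K'\zeta),\qquad\zeta=p+iq,\quad0<q<1,
\end{equation}
which has period $2K/K'$. On $q=0$ the derivative changes sign twice per period, so $z$ runs once along each face of $I$. On $q=1$ we have $\Imag z=-\gamma/2$ and $z'<0$, with one simple pole per period~\cite{ww}, so $z$ runs once along the grounded line. By the argument principle, the strip modulo its period is mapped conformally onto $\Pi\setminus I$. Hence $W=1-q$. The right side of Eq.~(\ref{k}) takes all positive values, and $k$ is unique because $K'/K$ is a conformal invariant of $\Pi\setminus I$.

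On the real axis, $z'=(\gamma KK'/\pi)[\mathrm{dn}^2(K'p)-E/K]$. Its minimum is $-\alpha$, where $\alpha=\Gamma/2$. It is reached at $p_0=K/K'$, the center of the lower face. Since $\Imag z$ is odd in $q$, we have $\Imag z=qz'(p)+O(q^3)$, and so
\begin{equation}
\Imag z\ge-\alpha q-Cq^3\qquad(0\le q\le1/2).
\label{low}
\end{equation}
Also $z'(\zeta)=-\alpha+O(|\zeta-p_0|^2)$. Integrating vertically from the real axis gives, for $|\zeta-p_0|\le1/2$ and $q\ge0$,
\begin{equation}
\Imag z\le q\left(-\alpha+C|\zeta-p_0|^2\right).
\label{up}
\end{equation}

The charge $\mu$ on the strip is the image of $dp/2\pi$ over one period. It is even, has no atoms, and has total mass $m=K/(\pi K')$, so that $\nu=\alpha m$. Green's formula gives
\begin{equation}
W(z)=\int_I g(z,x)\,d\mu(x),\quad g=\ln\left|\frac{z-x+i\gamma}{z-x}\right|.
\label{green}
\end{equation}
We write $\Lambda_q$ for the equipotential $W=1-q$. For $q\le1/2$ these closed curves have uniformly bounded lengths. The maximum principle gives $1-W\le C\ln|(z+\sqrt{z^2-B^2})/B|\le C\,\mathrm{dist}(z,I)^{1/2}$, and therefore
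\begin{equation}
\mathrm{dist}(\Lambda_q,I)\ge cq^2 .
\label{dist}
\end{equation}

\textit{The bound for all passive devices.}---We first show that a delay forces $|t|$ to grow away from the band. Suppose that Eq.~(\ref{def}) holds and that, for some real $\beta$,
\begin{equation}
|t(z(\zeta))|\le(1+\epsilon)|A|\,e^{\beta q}\qquad(0\le q\le1/2).
\label{growth}
\end{equation}
We claim that
\begin{equation}
\beta\ge\alpha\tau-C\tau^{1/3}.
\label{slope}
\end{equation}
The function $\Phi(\zeta)=t(z(\zeta))\,e^{-i\tau z(\zeta)}/A$ is analytic for $0\le q<1$, and $\Real\Phi\ge1-\epsilon$ on the real axis. Let $q_0=\tau^{-1/3}$. On the upper semicircle $|\zeta-p_0|=q_0$, Eqs.~(\ref{up}) and (\ref{growth}) give $|\Phi|\le2e^{-Dq}$, where $D=\alpha\tau-\beta-C\tau^{1/3}$. If $D\le0$, the claim holds. If $D>0$, Cauchy's theorem equates the integrals of $\Phi$ along the diameter and along the arc, so
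\begin{equation}
2q_0(1-\epsilon)\le2\int_0^\pi e^{-Dq_0\sin\phi}\,q_0\,d\phi\le\frac{2\pi}{D}.
\end{equation}
Then $D\le\pi\tau^{1/3}/(1-\epsilon)$, which proves Eq.~(\ref{slope}).

Now put $e^{-L}=(1+\epsilon)|A|$. The subharmonic function $\ln|t|$ is at most $-L$ on $I$ and at most $0$ in $\Pi$. The maximum principle (the two-constants theorem~\cite{ransford}) gives
\begin{equation}
\ln|t|\le-LW=-L+Lq .
\label{two}
\end{equation}
This is Eq.~(\ref{growth}) with $\beta=L$. Since $-\ln T\ge2L$, Eq.~(\ref{slope}) proves statement (i).

\textit{A chain of singularities that attains the bound.}---We start with $N$ points of perfect absorption on the band and then displace them into the complex plane. This resembles tuning $G_1$ slightly away from $G_c$. The displacements come from Hermite--Walsh interpolation~\cite{walsh}, with nodes chosen by potential theory as in weighted polynomial approximation~\cite{pv}. Set
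\begin{equation}
N=\left\lceil m\left(\alpha\tau+6\tau^{1/3}\ln\tau\right)\right\rceil,\qquad\lambda=N/m .
\end{equation}
Define $x_j\in I$ by $\lambda\mu([-B,x_j])=j-1/2$, and let
\begin{equation}
P(z)=\prod_{j=1}^N\frac{z-x_j}{z-x_j+i\gamma}.
\end{equation}
The number of nodes below $x$ differs from $\lambda\mu([-B,x])$ by at most $1/2$, and the two agree at $x=\pm B$. An integration by parts in Eq.~(\ref{green}) therefore bounds $|\ln|P|+\lambda W|$ by half the total variation of $g(z,x)$ over $x\in I$. The function $\ln|z-x|$ has at most two monotone pieces. By Eq.~(\ref{dist}), the variation is thus at most $4\ln(1/q)+C$ for $z\in\Lambda_q$ and $q\le1/2$. Hence
\begin{equation}
cq^2\le|P|\,e^{\lambda(1-q)}\le Cq^{-2}\qquad\text{on }\Lambda_q .
\label{P}
\end{equation}
Taking $q=1/\lambda$ and using the maximum principle, we find $|P|\le C\tau^2e^{-\lambda}$ on $I$.

Our target response is $f(z)=A_0e^{iz\tau}$, with $A_0=\tau^3e^{-\lambda}$. Thus $|P|\le CA_0/\tau$ on $I$. On the curve $\Lambda_{q_0}$, Eqs.~(\ref{low}) and (\ref{P}) give
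\begin{equation}
|f/P|\le C\tau^{11/3}e^{-(\lambda-\alpha\tau)q_0+C\tau q_0^3}\le C\tau^{-7/3}.
\label{small}
\end{equation}
Let $R$ be the sum of the pole terms of $f/P$,
\begin{equation}
R(z)=\sum_{j=1}^N\frac{f(x_j)}{P'(x_j)(z-x_j)} .
\end{equation}
By the residue theorem,
\begin{equation}
\frac1{2\pi i}\oint_{\Lambda_{q_0}}\frac{f(w)\,dw}{P(w)(w-z)}=
\begin{cases}f/P-R,&z\text{ inside},\\-R,&z\text{ outside}.\end{cases}
\label{cauchy}
\end{equation}
For $z\in I$, Eqs.~(\ref{dist}) and (\ref{small}) bound the integral by $C\tau^{-5/3}$. Multiplying by $P$, we obtain
\begin{equation}
P(1+R)=f\,[1+O(1/\tau)]\qquad\text{on }I .
\label{num}
\end{equation}
On and outside the fixed curve $\Lambda_{1/2}$, the same formula gives $|R|\le C\tau^{-7/3}$.

We now choose the zeros $z_1,\dots,z_N$ of the device to be the roots of the monic polynomial
\begin{equation}
[1+R(z)]\prod_j(z-x_j).
\label{roots}
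\end{equation}
For large $\tau$ they all lie inside $\Lambda_{1/2}$, so each $s_j=\gamma/2-iz_j$ has a positive real part. The nodes are symmetric about zero, so $R(-\bar z)=\overline{R(z)}$, and the $s_j$ are closed under conjugation. The sum of the roots is $-\lim_{z\to\infty}zR(z)$, which is $O(\tau^{-7/3})$ by Eq.~(\ref{cauchy}). Hence $\sum_{j\ge1}s_j=N\gamma/2+o(1)$. The condition on $\kappa$ in statement (ii) then gives $s_0\ge N\gamma/2$, and the synthesis of Eqs.~(\ref{S})--(\ref{tS}) applies.

The poles of $S_N$ are the mirror images of its zeros under $z\mapsto\bar z-i\gamma$. Equation~(\ref{roots}) therefore gives
\begin{equation}
S_N=\frac{P(z)\,[1+R(z)]}{1+\overline{R(\bar z-i\gamma)}} .
\end{equation}
For $z\in I$ the point $\bar z-i\gamma$ lies outside $\Lambda_{1/2}$, so the denominator is $1+O(\tau^{-7/3})$. The cavity factor $(s-s_0)/(s+s_0)$ is $-1+O(1/\tau)$ on $I$, and $|S|$ is exponentially small there. Equations~(\ref{tS}) and (\ref{num}) now yield
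\begin{equation}
t(\omega)=-\rho A_0e^{i\omega\tau}[1+O(1/\tau)]\qquad(\omega\in I).
\end{equation}
Thus $-\ln T=2\lambda-6\ln\tau-2\ln\rho$, which proves statement (ii). The condition on $\kappa$ is mild. The cavity of Ref.~\cite{liu} meets it for $N$ up to $6\times10^6$.

\textit{Necessity of the singularities.}---For a sequence of devices as in statement (iii), we have $L/\tau\to\alpha$. The functions $v_\tau=\tau^{-1}\ln|t|$ are subharmonic and nonpositive in $\Pi$, and $v_\tau(0)\to-\alpha$. We use the compactness theorem for subharmonic functions (Theorem~4.1.9 of Ref.~\cite{hormander}). It states that a sequence which is bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. Moreover, $\limsup\max(v_\tau-\varphi)\le\max(v-\varphi)$ on each compact set, for every continuous $\varphi$.

Let $v$ be any such limit. Equation~(\ref{two}) implies $v+\alpha W\le0$. Suppose that $v+\alpha W$ does not vanish identically in $\Pi\setminus I$. It is subharmonic there, so it is strictly negative everywhere in that domain. Along the subsequence we then have $v_\tau+LW/\tau\le-c_1$ on $\Lambda_{1/2}$, for some $c_1>0$ and all large $\tau$. This function is also nonpositive on $I$. The maximum principle bounds it by $-2c_1q$ between $I$ and $\Lambda_{1/2}$. Equation~(\ref{growth}) therefore holds with $\beta=L-2c_1\tau$, which contradicts Eq.~(\ref{slope}).

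Every limit thus equals $-\alpha W$, and the whole sequence converges to it. Taking the Laplacian, we find that the counting measure of the zeros of $t$, divided by $\tau$, converges to $\alpha\mu$ in $\Pi$. Its total mass is $\alpha m=\nu$, which proves statement (iii). The zeros of every optimal device follow the charge density of the strip. A time-independent network has at least as many modes as $t$ has zeros. The mode number in statement (ii) is therefore also, to leading order, the smallest that can reach the rate $\Gamma$.

\textit{Few-mode designs and pulsed signals.}---The advantage over the lifetime limit already appears with a few modes, for which a simpler design is available in closed form. Let $e_N(w)=\sum_{n=0}^Nw^n/n!$, and for $\theta>0$ take
\begin{equation}
S_N=(-1)^N\frac{e_N(iz\theta)}{e_N\bigl((\gamma-iz)\theta\bigr)} .
\label{few}
\end{equation}
For $N\le4$, the Routh--Hurwitz test shows that the roots $w_j$ of $e_N$ have negative real parts. Equation~(\ref{few}) then has the form of Eq.~(\ref{S}), with $s_j=\gamma/2-w_j/\theta$. Its amplitude and delay at $\omega=0$ are
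\begin{equation}
|A|=\frac1{e_N(\gamma\theta)},\qquad\tau=\theta\left[1+\frac{e_{N-1}(\gamma\theta)}{e_N(\gamma\theta)}\right].
\end{equation}
On the band, the numerator differs from $e^{i\omega\theta}$ by at most $(B\theta)^{N+1}/(N+1)!$. The denominator is proportional to $\prod_j[1-i\omega\theta/(\gamma\theta-w_j)]$, and each factor is within $r=B/\gamma$ of unity. For $r<1$, expanding the logarithms to first order bounds the distortion of $S_N$ by
\begin{equation}
\left[1+\frac{(B\theta)^{N+1}}{(N+1)!}\right]\exp\left[\frac{Nr^2}{2(1-r)}\right]-1 .
\end{equation}
Table~\ref{tab} evaluates these formulas for the cavity and mechanical damping of Ref.~\cite{liu}. Four modes cover four times the band of the one-mode design at the same error tolerance. They lose about $49$~dB less than an ideal conventional line with the same delay.

\begin{table}[t]
\caption{Values obtained from Eqs.~(\ref{tS}) and (\ref{few}) with $\gamma\theta=30$, $B\theta=0.4N$, $\gamma/2\pi=9.7$~mHz, $\kappa/2\pi=420$~kHz and $\eta=0.651$. The loss includes $6.7$~dB from $\rho$. The total distortion is below $0.11$ in each row. These designs are not optimized.}
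\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$&$\tau$ (s)&$2B\tau$&Loss (dB)&Lifetime limit (dB)\\
\hline
1&508&0.83&36.5&134.5\\
2&524&1.70&60.3&138.7\\
3&540&2.63&80.6&142.9\\
4&556&3.61&98.4&147.0
\end{tabular}
\end{ruledtabular}
\end{table}

The optimal chain also delays Gaussian pulses, the waveform used in Ref.~\cite{liu}. An envelope $e^{-u^2/2\sigma^2}$ has at most the fraction $e^{-B^2\sigma^2}$ of its energy outside $I$. Since $|t|\le1$ there, the squared relative error of the delayed pulse is at most $O(\tau^{-2})+4e^{-B^2\sigma^2}/T$. Choosing $B^2\sigma^2=2\Gamma\tau$ makes this error vanish as $\tau\to\infty$. The delay measured in pulse widths is then $\tau/\sigma=B\sqrt{\tau/2\Gamma}$, which grows without bound, and the efficiency is that of Eq.~(\ref{attain}).

No stored energy outlives the mechanical modes. If the input is switched off at $u=0$, Eq.~(\ref{energy}) shows that at most the fraction $e^{-\gamma\tau}$ of its energy can leave after $u=\tau$. The chain instead rebuilds the waveform from its weak trailing tail, in the manner of Ref.~\cite{aharonov}. The spectral restriction on the input is therefore essential. The output is also the small remainder of a nearly complete cancellation. We have not analyzed its sensitivity to parameter errors or thermal noise, and we have excluded gain.

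\textit{Conclusion.}---We have extended the group-delay singularity of optomechanical anti-lasing from one frequency to a whole signal band. A chain of zeros delays every waveform in the band by arbitrarily many pulse widths, with vanishing distortion and with exponentially less loss than the mechanical lifetime allows in a conventional line. The efficiency still decays exponentially with the delay, at the rate $\Gamma$ of Eq.~(\ref{Gamma}), and no passive linear device with the same damping can do better. Reaching this rate requires the singularities and fixes their distribution. The few-mode designs could be tested on existing multimode membranes~\cite{sic}, once the damping rates of the chosen modes are equalized. Since the bound uses only Eq.~(\ref{schur}), it applies equally to cavity magnonics, spin ensembles and coupled optical resonators.

\end{document}
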